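\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Setup}[Thm]{Setup}
\newtheorem{Con}[Thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Mer}{\mathscr M}
\newcommand{\KK}{\mathbf K}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\red}{_{\mathrm{red}}}
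\newcommand{\crys}{_{\mathrm{crys}}}
\newcommand{\HK}{_{\mathrm{HK}}}
\newcommand{\et}{_{\text{\'et}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fil}{Fil}

\title{A surface that is not the image of any special fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that a morphism from the special fibre of a proper $p$-adic formal
scheme to a curve of genus $g\geq2$ comes, up to modifications and Frobenius,
from a morphism to a semistable curve. We deduce that van Dobben de Bruyn's
surfaces over $\bar\F_p$ are not the image of any proper scheme that lifts
formally to characteristic $0$, however singular, reducible or non-reduced.
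We also give an explicit surface over $\F_p$ with the same property.
\end{abstract}

\section*{Introduction}

Let $Y$ be a proper scheme over a field $k$ of characteristic $p>0$. A
\emph{formal lift} of $Y$ is a flat proper formal scheme with special fibre $Y$
over a complete DVR of characteristic $0$ with residue field $k$. Every lift as
a scheme gives a formal lift by completion.

Serre's non-liftable variety \cite{Ser} is a quotient of a liftable one. Van
Dobben de Bruyn \cite[Thm.~1]{vDdB} found surfaces for which passing to a cover
does not help: if $C$ is a supersingular curve of genus $\geq2$ and
$X\subseteq C^3$ is a sufficiently general divisor, then no \emph{smooth} proper
variety dominating $X$ lifts to characteristic $0$ \emph{as a scheme}.

This is a statement about varieties with good reduction. Singular special
fibres are far more plentiful. For instance, every projective variety is an
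irreducible component of a complete intersection, and complete intersections
lift. One is therefore led to the following question.

\begin{question}\label{Q}
Is every smooth projective variety over $\bar\F_p$ the image of the reduced
special fibre of some flat proper scheme, or formal scheme, in mixed
characteristic?
\end{question}

We prove that the answer is no, and that the same surfaces are counterexamples.

\begin{thm}\label{thm main}
Let $C$ be a supersingular curve of genus $g\geq2$ over $\bar\F_p$, and let
$X\subseteq C^3$ be a sufficiently general divisor. Let $Y$ be an arbitrary
proper scheme over a field $k\supseteq\bar\F_p$. If there is a surjective
morphism $Y\red\to X_k$, then $Y$ has no formal lift.
\end{thm}

The words \emph{sufficiently general} have the same meaning as in \cite{vDdB},
and the conditions we need are listed in Definition~\ref{Def general}. A
rational map from a smooth variety to $X$ is a morphism, because $X$ embeds in
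an abelian variety. So Theorem~\ref{thm main} contains \cite[Thm.~1]{vDdB}, and
it also settles the question on formal lifts in \cite[Rmk.~6.6]{vDdB}. Its main
content is that nothing is assumed about the singularities of $Y$. For example,
$X$ is not the image of a semistable degeneration, no thickening of $X$ lifts,
and for no embedding $X\subseteq\P^N$ is a positive multiple of $[X]$ the
specialisation of an effective cycle.

The statement is sharp in several ways. Smooth curves lift, so the dimension
of $X$ is minimal. One cannot allow rational maps from singular $Y$, since $X$
is birational to a hypersurface. Nor can one replace formal lifts by lifts
modulo a fixed power of $p$ (Remark~\ref{Rmk finite order}).

Our second result is an explicit example over the prime field. For this
surface, the obstruction can be read off from the fundamental group of any
variety that dominates it, proper or not.

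\begin{thm}\label{thm explicit}
For every prime $p$ there is a smooth projective surface $X$ over $\F_p$ with
the following properties, for every algebraically closed field $k$ of
characteristic $p$.
\begin{enumerate}
\item No proper $k$-scheme $Y$ with a surjective morphism $Y\red\to X_k$ has a
formal lift.
\item If $Y$ is any $k$-variety with a dominant morphism to $X_k$ and
$\ell\neq p$, then $\pi_1^\ell(Y)$ is not the pro-$\ell$ fundamental group of a
smooth quasi-projective complex variety or of a compact K\"ahler manifold.
\end{enumerate}
\end{thm}

Property (2) fails for the surfaces of Theorem~\ref{thm main}, whose fundamental
group is that of $C^3$. Topological obstructions to lifting a given smooth
variety were found by Esnault--Srinivas--Stix \cite{ESS} and Hu--Zhang
\cite{HZ}; the point of (2) is that it holds for all dominating varieties at
once. Like Hu and Zhang, who adapt an idea of Voisin \cite{Voi}, we encode two
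endomorphisms of a supersingular elliptic curve in five subspaces of $H^1$.

\subsection*{Outline of the proof}

We keep the plan of \cite{vDdB}: lift the three maps $Y\to C$, take the image in
the product of the lifted curves, and extract too many endomorphisms from this
divisor. In \cite{vDdB} the maps are lifted using the specialisation isomorphism
for $\pi_1^\ell$, a form of the Siu--Beauville theorem, and a good reduction
criterion for curves. In our situation, specialisation is not an isomorphism and
the curves can have bad reduction. Moreover, the generic fibre $Z$ is only a
proper rigid space, and such spaces need not behave like K\"ahler manifolds; see
the examples in \cite{HL}. Our replacement for \cite[Thm.~2]{vDdB} is the
following.

\begin{thm}\label{thm curves}
Let $\cY$ be a formal lift of a reduced connected proper scheme $Y$ over a
countable algebraically closed field, with smooth generic fibre $Z$. Let
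$\phi\colon Y\to C$ be a surjection onto a smooth projective curve of genus
$\geq2$. After extending the base and modifying $\cY$, there are a semistable
curve $\cB$, a morphism $f$ from $Z$ to the generic fibre of $\cB$, and a
morphism $\psi\colon\cB_0\to C^{(p^n)}$ such that
$\psi\circ\spc\circ f=\Fr^n\circ\phi\circ\spc$.
\end{thm}

See Theorem~\ref{Thm curves} for the precise statement. The \'etale covers of
$C$ give \'etale covers of $Z$, and $p$-adic Hodge theory shows that these carry
$1$-forms in many eigenspaces. Since $\Omega^1_Z$ has finite rank, the covers
must then acquire new meromorphic functions. So they descend to an algebraic
variety, where a theorem of Arapura provides the map to a curve. We compare this
map with $\phi$ by flattening.

For Theorem~\ref{thm main}, we then obtain a divisor in a product of three
semistable curves. Its special fibre can be very reducible, but we show that it
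has the same multiplicity on all components that matter. The contradiction
comes from Serre's observation that the Tate module of a supersingular abelian
variety has no $\Q$-structure stable under all endomorphisms.

\subsection*{Structure of the paper}

Section~\ref{Sec pencils} contains the input from complex geometry and
Section~\ref{Sec covers} the input from rigid geometry. They are combined in
Section~\ref{Sec curves} to prove Theorem~\ref{thm curves}.
Section~\ref{Sec divisors} treats the specialisation of divisors on products of
curves. Theorems~\ref{thm main} and \ref{thm explicit} are proved in
Sections~\ref{Sec main} and \ref{Sec explicit}.

\subsection*{Notation}

Varieties are geometrically integral. We fix a prime $\ell\neq p$, write
$\pi_1^\ell$ for the pro-$\ell$ fundamental group, and suppress base points.
Homomorphisms of profinite groups are continuous. The absolute Galois group of a
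field $F$ is $G_F$, the Jacobian of a curve $C$ is $J_C$, and
$\End^\circ=\End\otimes\Q$.

Unless stated otherwise, $R$ is a complete DVR of characteristic $0$ whose
residue field $k$ is countable and algebraically closed of characteristic $p$
(see Remark~\ref{Rmk countable}). Its fraction field is $K$, and $\KK$ is the
completion of $\bar K$. We fix an abstract isomorphism $\bar K\cong\C$. A
subscript $0$ denotes a special fibre. Points of rigid spaces are classical
points. For a flat formal $R$-scheme of finite type, the specialisation map
$\spc$ sends the points of the generic fibre \emph{onto} the closed points of the
special fibre. We use Kiehl's proper mapping theorem and rigid GAGA without
comment.

\section{Pencils from pro-\texorpdfstring{$\ell$}{l} quotients}\label{Sec pencils}

In this section, $M$ is a smooth quasi-projective complex variety or a connected
compact K\"ahler manifold. A \emph{pencil} on $M$ is a nonconstant morphism to a
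smooth, not necessarily proper, algebraic curve. Consider the Zariski closed set
\[
\Sigma(M)=\{\chi\in\Hom(\pi_1(M),\C^\times)\mid H^1(\pi_1(M),\C_\chi)\neq0\}.
\]

\begin{Thm}[{Arapura \cite[Prop.~V.1.7]{Ara}}]\label{Thm Arapura}
Every positive-dimensional irreducible component of $\Sigma(M)$ through the
trivial character is equal to $f^*\Hom(\pi_1(B),\C^\times)$ for a pencil
$f\colon M\to B$ that is surjective on fundamental groups.
\end{Thm}

For projective $M$, the next lemma is contained in \cite[\S1]{vDdB}. We will need
it for open varieties.

\begin{Lemma}\label{Lem pencil}
Let $\Gamma$ be the pro-$\ell$ fundamental group of a smooth projective curve of
genus $g\geq2$, and let $\rho\colon\pi_1^\ell(M)\to\Gamma$ have open image. Then
there is a pencil $f\colon M\to B$ such that $\rho^*v\in f^*H^1(B,\Z_\ell)$ for
all $v\in\Hom(\Gamma,\Z_\ell)$.
\end{Lemma}

\begin{proof}
Embed $\Q_\ell$ in $\C$, and put
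$\chi_v=\exp(\ell^2v)\colon\Gamma\to\Q_\ell^\times$. Since $\Gamma$ has $2g$
generators and one relation, the continuous cohomology $H^1(\Gamma,\chi_v)$ has
dimension at least $2g-2>0$. It injects into $H^1(\pi_1(M),\rho^*\chi_v)$,
because restriction to an open subgroup is injective, and a continuous cocycle
that is a coboundary on a dense subgroup is a coboundary.

Thus the characters $\rho^*\chi_v$ form an infinite group contained in
$\Sigma(M)$. The identity component of its Zariski closure lies in
$f^*\Hom(\pi_1(B),\C^\times)$ for some $f$ as in Theorem~\ref{Thm Arapura}. Hence
there is an $n>0$ such that every $\rho^*\chi_{nv}$ is trivial on the kernel of
$\pi_1(M)\twoheadrightarrow\pi_1(B)$. Then every $\rho^*v$ vanishes on this
kernel.
\end{proof}

\section{Covers of formal lifts}\label{Sec covers}

We show that the covers of a formal lift that come from a curve of genus
$\geq2$ descend to an algebraic variety (Corollary~\ref{Cor descend}). We begin
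with some reductions.

\begin{Rmk}\label{Rmk countable}
To rule out formal lifts, it suffices to consider countable algebraically closed
residue fields. Indeed, we may first extend $R$ so that $k$ is algebraically
closed, and write $R=W(k)[\varpi]$ with $\varpi$ a root of an Eisenstein
polynomial. A formal scheme of finite type is described by finitely many power
series, hence by countably many elements of $k$. So it descends to
$W(k')[\varpi]$ for a countable algebraically closed $k'\subseteq k$, together
with any given morphism on its reduced special fibre. Flatness, properness and
surjectivity descend as well.
\end{Rmk}

\begin{Def}
A flat proper formal $R$-scheme $\cY$ is \emph{neat} if its special fibre $Y$ is
reduced and connected and its generic fibre $Z$ is smooth.
\end{Def}

Let $\cY$ be neat and let $\Spf A\subseteq\cY$ be open. Since $Y$ is reduced, $A$
is the ring of power-bounded elements of $A[1/p]$, so it contains all
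idempotents. Hence $Z$ is connected. Neatness is preserved by finite extensions
of $R$, so $Z$ is geometrically connected. A connected finite \'etale cover of
$Y$ lifts uniquely to $\cY$, and the lift is again neat. Therefore:
\begin{equation}\label{Eq connected}
\text{\emph{connected \'etale covers of $Y$ give geometrically connected covers
of $Z$.}}
\end{equation}
The field $\Mer(Z)$ of meromorphic functions on $Z$ is finitely generated over
$K$ \cite{Bos}. A \emph{modification} of $\cY$ is a neat formal scheme $\cY'$ over
a finite extension $R'$ of $R$, with a morphism $\cY'\to\cY_{R'}$ whose generic
fibre $Z'\to Z_{K'}$ is a composition of blow-ups in nowhere dense centres. Then
$\Mer(Z')=\Mer(Z)\otimes_KK'$, and $Y'\to Y$ is surjective.

\begin{Lemma}\label{Lem neat}
\begin{enumerate}
\item Let $\cY$ be a flat proper formal $R$-scheme. After a finite extension of
$R$, there are finitely many morphisms $\cY_j\to\cY$ with $\cY_j$ neat that are
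jointly surjective on special fibres. If the generic fibre of $\cY$ is smooth and
geometrically connected, then one morphism suffices, and it can be chosen to be
an isomorphism on generic fibres.
\item If $\cY$ is neat, then any meromorphic map from $Z$ to a projective variety
becomes a morphism on a modification.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Z'$ be a resolution of singularities \cite[\S5.2]{Tem} of the reduced
generic fibre in case (1), and of the blow-up of the base ideal in case (2). By
\cite[I, Thm.~4.1]{BL}, it has a flat formal model mapping to $\cY$, which is
proper by \cite{Lut}. By the reduced fibre theorem \cite{BLR4}, after a finite
extension of $R$ this model is dominated by one with reduced special fibre. The
connected components of the latter are neat. Surjectivity on special fibres
follows from surjectivity on generic fibres.
\end{proof}

The next result produces $1$-forms on $Z$. For strictly semistable models, the
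space $H^0(Z,\Omega^1_Z)$ was related to the Picard variety by Hansen and Li
\cite{HL}. We cannot assume that such a model exists, so we use the Hyodo--Kato
cohomology $H^i\HK(Z_\KK)$ of Colmez and Nizio\l. This is a $W(k)[1/p]$-vector
space with a Frobenius, functorial in the smooth rigid space $Z$, with the
following properties.
\begin{itemize}
\item[(HK1)] Semistable formal schemes form a base for the \'etale topology of
$Z_\KK$, and $H^i\HK$ is defined by \'etale descent from the rational log
crystalline cohomology of their special fibres. If $Z$ has a semistable model,
it agrees with the rational log crystalline cohomology of the special fibre of
that model \cite[\S\S2.2, 4.3]{CN20}.
\item[(HK2)] If $Z$ is proper, there is a functorial Frobenius-equivariant
isomorphism $H^i\HK(Z_\KK)\cong D_{\mathrm{pst}}(H^i\et(Z_\KK,\Q_p))$. This is
the $C_{\mathrm{st}}$ theorem for smooth proper rigid spaces \cite{CNa,CNb},
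which makes no assumption on models.
\end{itemize}

\begin{Prop}\label{Prop forms}
Let $\cY$ be neat, and let $\phi\colon Y\to C$ be a surjection onto a smooth
projective curve. Let a finite cyclic group $H$ act on $\cY$ over $R$ and on $C$,
compatibly with $\phi$. If an idempotent $e\in\Q[H]$ has nonzero image in
$\End^\circ(J_C)$, then $eH^0(Z,\Omega^1_Z)\neq0$.
\end{Prop}

\begin{proof}
We write $H^1\crys$ for crystalline cohomology over $W(k)$ with $p$ inverted. In
(HK1), it suffices to use semistable formal schemes $\mathcal V$ that map to
$\cY$. Pullback along $\mathcal V_0\to Y\to C$ is functorial in $\mathcal V$, so
it defines a map
\[
\phi^*\colon H^1\crys(C)\to H^1\HK(Z_\KK)
\]
that commutes with $H$ and with Frobenius.

We claim that $\phi^*$ is injective. Since $Y$ is reduced, it has a smooth affine
open $U$ dominating $C$. The corresponding open of $\cY$ is smooth over $R$, so
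by (HK1) its generic fibre has Hyodo--Kato cohomology $H^1\crys(U)$. Choose a
smooth affine curve $T^\circ\to U$ dominating $C$, with smooth completion $T$. As
$H^1\crys(C)\to H^1\crys(T)$ is injective, it suffices to show that
$H^1\crys(T)\to H^1\crys(T^\circ)$ is injective.

Lift $T$ to a curve $\mathcal T$ over $W(k)$, and let $\mathcal T^\circ$ be the
complement of a set of sections lifting $T\setminus T^\circ$. Then $H^1\crys(T)$
embeds in the algebraic de Rham cohomology of $\mathcal T^\circ[1/p]$. If the
class of an algebraic form $\omega$ dies in $H^1\crys(T^\circ)$, then after
scaling $\omega=du$ with $u$ in the $p$-adic completion of
$\cO(\mathcal T^\circ)$. Comparing Laurent expansions along the boundary
sections shows that the pole orders of $u$ are bounded by those of $\omega$. By
the theorem on formal functions for $\mathcal T$, the function $u$ is algebraic.
So $\omega$ is exact, which proves the claim.

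Now suppose that $eH^0(Z,\Omega^1_Z)=0$. By the Hodge--Tate decomposition
\cite[Cor.~1.8]{Sch},
\[
H^1\et(Z_\KK,\Q_p)\otimes\KK\cong
H^1(Z,\cO_Z)\otimes\KK\ \oplus\ H^0(Z,\Omega^1_Z)\otimes\KK(-1),
\]
so $eH^1\et(Z_\KK,\Q_p)$ is Hodge--Tate with all weights $0$. By Sen's theorem
\cite{Sen}, inertia acts on it through a finite quotient. By (HK2), Frobenius has
only the slope $0$ on $eH^1\HK(Z_\KK)$, hence also on $eH^1\crys(C)$. But the
latter is the isocrystal of a nonzero abelian variety, whose slopes have average
$\frac12$.
\end{proof}

\begin{Setup}\label{Setup}
Let $\cY$ be neat, let $C$ be a smooth projective curve of genus $\geq2$ over
$k$, and let $\phi\colon Y\to C^r$ be a morphism. Put $\Gamma=\pi_1^\ell(C)$, and
let $\Pi\subseteq\Gamma^r$ be the image of $\pi_1^\ell(Y)$. Each finite quotient
$G$ of $\Pi$ gives a connected $G$-torsor $Y_G\to Y$. We denote its lift by
$\cY_G\to\cY$ and the generic fibre of the lift by $Z_G\to Z$.
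\end{Setup}

The following proof is modelled on the classical fact that a vector bundle of
rank $d$ on a compact complex manifold without nonconstant meromorphic functions
has at most $d$ independent sections.

\begin{Thm}\label{Thm faithful}
In Setup~\ref{Setup}, the extension $\Mer(Z_G)/\Mer(Z)$ is Galois with group $G$
for every finite quotient $G$ of $\Pi$.
\end{Thm}

\begin{proof}
The group $\Pi$ acts with open stabilisers on $\Mer_\infty=\bigcup_G\Mer(Z_G)$,
and the fixed field of $\ker(\Pi\to G)$ is $\Mer(Z_G)$. By Galois theory, it
suffices to show that this action is faithful.

Let $\sigma\in\Pi$ have a nontrivial component $\sigma_i\in\Gamma$. Then
$\phi_i\colon Y\to C$ is surjective. Let $d=\dim Z$. Since $\Gamma$ is
torsion-free, there is a finite quotient $\Gal(C'/C)$ of $\Gamma$ in which
$\sigma_i$ generates a group $H$ of order $\ell^m$ with $m\geq d$. Let $G$ be the
image of $\Pi$ in $\Gal(C'/C)$. Then $\phi_i$ lifts to a $G$-equivariant
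surjection $Y_G\to C'$.

The group $H$ acts freely on $C'$. By the Lefschetz formula, $H^1(C',\Q_\ell)$ is
the sum of two trivial representations and $(2g(C')-2)/\ell^m>0$ regular
representations of $H$. So each of the $m+1$ primitive idempotents of
$\Q[H]=\prod_{j=0}^m\Q(\zeta_{\ell^j})$ is nonzero on $J_{C'}$. By
Proposition~\ref{Prop forms}, each of them is nonzero on $H^0(Z_G,\Omega^1)$.

If $\sigma$ acted trivially on $\Mer(Z_G)$, then these idempotents would be $m+1$
nonzero orthogonal $\Mer(Z_G)$-linear projectors on the space of meromorphic
$1$-forms on $Z_G$. By Cramer's rule this space has dimension at most $d$ over
$\Mer(Z_G)$, a contradiction.
\end{proof}

By Lemma~\ref{Lem neat}(2), after a modification there are a smooth projective
variety $\bar S$ with function field $\Mer(Z)$ and a morphism
$h\colon Z\to\bar S\an$ inducing this identification. A proper morphism from a
smooth rigid space to a reduced one in characteristic $0$ is smooth over a dense
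Zariski open \cite[Thm.~2.29]{BH}. Let $S\subseteq\bar S$ be such an open for
$h$.

\begin{Cor}\label{Cor descend}
In Setup~\ref{Setup}, assume given $h$ and $S$ as above. Then the normalisation
$S_G$ of $S$ in $\Mer(Z_G)$ is a geometrically connected \'etale $G$-torsor over
$S$, whose pullback to $h^{-1}(S\an)$ is the restriction of $Z_G$. In particular,
the $S_G$ define a surjection
$\rho\colon\pi_1^\ell(S_{\bar K})\twoheadrightarrow\Pi$.
\end{Cor}

\begin{proof}
Let $\bar S_G$ be the normalisation of $\bar S$ in $\Mer(Z_G)$. Since $Z_G$ is
normal, $h$ lifts to a $G$-equivariant morphism $h_G\colon Z_G\to\bar S_G\an$.
Its image is Zariski closed and dense, so it is surjective. By
\eqref{Eq connected}, the normal scheme $\bar S_G$ is geometrically connected,
hence so is $S_G$.

Let $s'\in S_G$ be a closed point over $s\in S$, and write $s'=h_G(z)$. After
extending $K$, we may assume that $z$ is rational. As $Z_G\to\bar S\an$ is smooth
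at $z$, the composition
$\widehat\cO_{S,s}\to\widehat\cO_{S_G,s'}\to\widehat\cO_{Z_G,z}$ has a
retraction. The induced surjection $\widehat\cO_{S_G,s'}\to\widehat\cO_{S,s}$ is
a map of domains of the same dimension, hence an isomorphism. Thus $S_G\to S$ is
\'etale, and it is a $G$-torsor by Theorem~\ref{Thm faithful}. Over
$h^{-1}(S\an)$, the map $h_G$ gives a morphism of $G$-torsors $Z_G\to h^*S_G$,
which is necessarily an isomorphism.
\end{proof}

\begin{Rmk}
If $Z$ is projective, Corollary~\ref{Cor descend} follows from GAGA. So for lifts
as schemes, Chow's lemma allows one to bypass $p$-adic Hodge theory.
\end{Rmk}

\section{Morphisms to curves and bad reduction}\label{Sec curves}

A \emph{semistable curve} over $R$ will be projective, with smooth geometrically
connected generic fibre. We write $\Fr^n\colon C\to C^{(p^n)}$ for the relative
Frobenius.

\begin{Thm}\label{Thm curves}
Let $\cY$ be neat, and let $\phi\colon Y\to C$ be a surjection onto a smooth
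projective curve of genus $\geq2$. After replacing $\cY$ by a modification, there
are a regular semistable curve $\cB$ over $R$ with generic fibre $B$, a surjection
$f\colon Z\to B\an$, an integer $n\geq0$ and a morphism
$\psi\colon\cB_0\to C^{(p^n)}$ such that
\begin{equation}\label{Eq sp}
\psi(\spc f(z))=\Fr^n(\phi(\spc z))\qquad\text{for all }z\in Z.
\end{equation}
\end{Thm}

\begin{proof}
\emph{Step 1: construction of $f$.} After a modification we may apply
Corollary~\ref{Cor descend} with $r=1$. Since $Y$ contains a curve mapping onto
$C$, the subgroup $\Pi\subseteq\Gamma$ is open. By Lemma~\ref{Lem pencil}, there
is a pencil $S_{\bar K}\to B^\circ$ from which all classes $\rho^*v$ with
$v\in H^1(C,\Z_\ell)$ are pulled back. After a further modification, the pencil is
defined over $K$ and induces a surjective morphism $f\colon Z\to B\an$, where $B$
is the smooth completion of $B^\circ$. Replacing $B$ by the Stein factorisation of
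$f$, we may assume that the fibres $Z_b$ are geometrically connected.

Let $Z^\circ\subseteq Z$ be the preimage of $S\an$. Call a closed point $b\in B$
\emph{general} if $Z_b$ is smooth and meets $Z^\circ$. All but finitely many $b$
are general, by generic smoothness and because a smooth fibre that misses
$Z^\circ$ is an irreducible component of $Z\setminus Z^\circ$.

\emph{Step 2: if $b$ is general, then $\phi\circ\spc$ is constant on $Z_b$.} By
Lemma~\ref{Lem neat}(1), over a finite extension $Z_b$ has a neat model
$\mathcal W$ mapping to $\cY$. Suppose that $\mathcal W_0\to C$ is not constant.
Then $\pi_1^\ell(\mathcal W_0)\to\Gamma$ has open image. So for some
$v\in H^1(C,\Z_\ell)$ and some $a$, the $\Z/\ell^a$-torsor defined by $v$ is
nontrivial on $\mathcal W_0$. By \eqref{Eq connected}, the corresponding torsor on
$Z_b$ stays nontrivial over every finite extension of the ground field.

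On the other hand, its restriction to $Z_b\cap Z^\circ$ is pulled back from a
fibre of the pencil on $S$, so it becomes trivial over a finite extension. A
connected smooth rigid space stays connected when a proper closed analytic subset
is removed. Applying this to the components of the torsor, we see that it becomes
trivial on $Z_b$, a contradiction.

\emph{Step 3: construction of $\psi$.} The morphism $f$ is flat, as $Z$ is smooth
and connected and $B$ is a smooth curve. By the flattening theorem
\cite[II, Thms.~4.1 and 5.2]{BL}, there are a projective model $\cB'$ of $B$ and a
formal model $\cY'\to\cY$ of $Z$ such that $f$ extends to a flat morphism from
$\cY'$ to the completion of $\cB'$.

Let $x\in\cB'_0$ be a closed point. Infinitely many points of $B$ specialise to
$x$, so some general point $b$ does. The pullback of $\cY'$ to the valuation ring
of $K(b)$ is a flat model of $Z_b$ with special fibre $\cY'_x$. Hence $\cY'_x$ is
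nonempty and all its closed points are specialisations of points of $Z_b$. By
Step~2, the map $\cY'_0\to Y\to C$ sends $\cY'_x$ to a single point.

Let $\Delta\subseteq\cB'_0\times C$ be the reduced image of $\cY'_0$. We have
shown that the proper morphism $u\colon\Delta\to\cB'_0$ is bijective on closed
points. So it is a finite universal homeomorphism, and for some $n$ there is a
morphism $w\colon\cB'_0\to\Delta^{(p^n)}$ with $w\circ u=\Fr^n$
\cite[Prop.~6.6]{Kol}. The composition of $w$ with the projection to $C^{(p^n)}$
satisfies \eqref{Eq sp}. Finally, after a finite extension of $R$, the model
$\cB'$ is dominated by a semistable model \cite{Liu}, which we make regular by
blowing up nodes. This preserves \eqref{Eq sp}.
\end{proof}

\section{Divisors on products of semistable curves}\label{Sec divisors}

We recall a construction from \cite[\S3]{vDdB}. A divisor $D$ on a product
$C_1\times C_2\times C_3$ of smooth projective curves defines homomorphisms
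$\theta_{ji}(D)\colon J_{C_i}\to J_{C_j}$ for $i\neq j$. For example,
\[
\theta_{21}(D)(x-x')=\cO(D)|_{x\times C_2\times c}\otimes
\cO(-D)|_{x'\times C_2\times c},
\]
independently of $c\in C_3$. They are additive in $D$. If $\psi=\prod\psi_i$ is a
product of finite covers of the $C_i$, then
\begin{equation}\label{Eq pullback}
\theta_{ji}(\psi^*D)=\psi_j^*\,\theta_{ji}(D)\,\psi_{i,*}.
\end{equation}
A \emph{loop} of $D$ is a composition
$\theta_{1i_1}(D)\theta_{i_1i_2}(D)\cdots\theta_{i_s1}(D)\in\End(J_{C_1})$.

Now let $\cB_1,\cB_2,\cB_3$ be regular semistable curves over $R$ with generic
fibres $B_i$. Let $I_i$ be the set of normalised irreducible components of
$\cB_{i,0}$. For $T\in I_i$, let $T^\circ\subseteq T$ be the part in the smooth
locus $\cB_i^{\mathrm{sm}}$. The identity component of the N\'eron model of
$J_{B_i}$ is $\Pic^0_{\cB_i/R}$, and its special fibre is an extension of
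\[
A_i=\prod_{T\in I_i}J_T
\]
by a torus \cite[Ch.~9]{BLR}. So a homomorphism $\theta\colon J_{B_i}\to J_{B_j}$
induces a homomorphism $\bar\theta\colon A_i\to A_j$, compatibly with sums and
compositions.

Let $D$ be an effective divisor on $\prod B_i$ with closure
$\cD\subseteq\prod\cB_i$. On $\prod\cB_i^{\mathrm{sm}}$, it is a relative Cartier
divisor. For $\mathbf T=(T_1,T_2,T_3)\in\prod I_i$, let $D_{\mathbf T}$ be the
divisor on $\prod T_i$ obtained by restricting $\cD$ to $\prod T_i^\circ$ and
taking the closure.

\begin{Lemma}\label{Lem specialise}
For all $\mathbf T$ and $i\neq j$, the component $J_{T_i}\to J_{T_j}$ of
$\overline{\theta_{ji}(D)}$ is $\theta_{ji}(D_{\mathbf T})$. In particular,
$\theta_{ji}(D_{\mathbf T})$ depends only on $T_i$ and $T_j$.
\end{Lemma}

\begin{proof}
We may take $(i,j)=(2,1)$ or $(1,2)$ after renumbering, say $(i,j)=(1,2)$. The
scheme $\cB_1^{\mathrm{sm}}\times\cB_2\times\cB_3^{\mathrm{sm}}$ is smooth over
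$\cB_2$, hence regular. So $\cD$ defines a line bundle $\mathscr L$ on it. Choose
points $\bar x,\bar x'\in T_1^\circ(k)$ and $\bar b\in T_3^\circ(k)$, and lift
them to sections $x,x',b$. The line bundle
\[
\mathscr N=\mathscr L|_{x\times\cB_2\times b}\otimes
\mathscr L^{-1}|_{x'\times\cB_2\times b}
\]
has degree $0$ on each component of $\cB_{2,0}$, because $T_1^\circ$ is connected.
It is therefore the section of $\Pic^0_{\cB_2/R}$ that extends
$\theta_{21}(D)(x-x')$.

On $T_1^\circ\times T_2\times T_3^\circ$, the line bundles $\mathscr L$ and
$\cO(D_{\mathbf T})$ differ by a divisor pulled back from $T_2$, which cancels in
$\mathscr N$. Hence
$\mathscr N|_{T_2}=\theta_{21}(D_{\mathbf T})(\bar x-\bar x')$. The classes
$\bar x-\bar x'$ generate $J_{T_1}(k)$, so the lemma follows.
\end{proof}

The next lemma lets us apply Serre's observation in the presence of a torus. Let
$\Lambda$ be a finite-dimensional $\Q$-algebra and $\mathfrak m$ a maximal
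two-sided ideal. For a finite-dimensional $\Lambda\otimes\Q_\ell$-module $N$, let
$\mu(N)$ be the sum of the $\Q_\ell$-dimensions of the composition factors of $N$
that are killed by $\mathfrak m$. The function $\mu$ is additive in exact
sequences.

\begin{Lemma}\label{Lem rational}
Let $P$ be an abelian variety over $K$ with semistable reduction, and let $A$ be
the abelian part of the reduction. Let $\Lambda\subseteq\End^\circ(P)$ be a
subalgebra with maximal two-sided ideal $\mathfrak m$, and let $s$ be the
$\Q$-dimension of the simple $\Lambda/\mathfrak m$-module. Then $s$ divides
$\mu(V_\ell A)$.
\end{Lemma}

\begin{proof}
Let $N$ be a simple $\Lambda$-module. If its annihilator is $\mathfrak m$, then
$\mu(N\otimes\Q_\ell)=s$. Otherwise its annihilator is coprime to $\mathfrak m$,
and $\mu(N\otimes\Q_\ell)=0$. So $s$ divides $\mu$ of every module that is defined
over $\Q$.

The module $V_\ell P=H_1(P(\C),\Q)\otimes\Q_\ell$ is defined over $\Q$. By
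Grothendieck's orthogonality theorem \cite[Exp.~IX, Thm.~2.4]{SGA7}, it has a
$\Lambda$-stable filtration with graded pieces
\[
X_*(\mathbb T)\otimes\Q_\ell(1),\qquad V_\ell A,\qquad
X^*(\mathbb T')\otimes\Q_\ell,
\]
where $\mathbb T$ and $\mathbb T'$ are the toric parts of the reductions of $P$
and its dual. The outer two are defined over $\Q$ as $\Lambda$-modules, so the
result follows by additivity.
\end{proof}

\section{Proof of the main theorem}\label{Sec main}

\begin{Def}\label{Def general}
Let $C$ be a supersingular curve of genus $g\geq2$ over an algebraically closed
field, with Jacobian $J$. We call a smooth ample divisor $X\subseteq C^3$
\emph{sufficiently general} if
\begin{itemize}
\item[(a)] all fibres of the three projections $X\to C$ are generically smooth,
and $X$ contains no fibre of any of the three projections $C^3\to C^2$;
\item[(b)] all $\theta_{ji}(X)$ are nonzero, and the loops of $X$ generate the
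$\Q$-algebra $\End^\circ(J)$.
\end{itemize}
\end{Def}

Condition (b) defines a Zariski open subset of $\NS(C^3)\otimes\Q$, which contains
the very ample class constructed in \cite[Lem.~4.3]{vDdB}. For any ample
$\mathscr L$ and $n\gg0$, a general member of $|\mathscr L^{\otimes n}|$ is smooth
and satisfies (a); see the proof of \cite[Prop.~5.3]{vDdB}. Both conditions are
preserved by extension of the ground field, and hence by Frobenius twists. By
\cite[Lem.~5.2]{vDdB}, condition (a) implies that $X$ is \emph{stably
irreducible}: its preimage under any product of three finite covers $T_i\to C$ by
smooth projective curves is irreducible.

\begin{proof}[Proof of Theorem~\ref{thm main}]
Suppose that $Y$ has a formal lift $\cY$. By Remark~\ref{Rmk countable} and
Lemma~\ref{Lem neat}(1), we may assume that $k$ is countable and algebraically
closed, that $\cY$ is neat, and that we have a surjection
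$\phi\colon Y\to X\subseteq C^3$ over $k$.

\emph{Step 1: a divisor in characteristic $0$.} The three components of $\phi$ are
surjective, since $X$ is ample. Apply Theorem~\ref{Thm curves} to each of them in
turn, blowing up nodes after each extension of $R$ to keep the curves regular.
Composing with Frobenius, we may use the same $n$ for all three, and we replace
$(C,X,\phi)$ by $(C^{(p^n)},X^{(p^n)},\Fr^n\circ\phi)$. We obtain regular
semistable curves $\cB_i$ and morphisms
\[
f\colon Z\to\prod B_i\an,\qquad
\psi=\prod\psi_i\colon\prod\cB_{i,0}\twoheadrightarrow C^3
\]
with $\psi\circ\spc\circ f=\phi\circ\spc$.

The image of $f$ is an irreducible closed algebraic subset $D\subseteq\prod B_i$,
which we give the reduced structure. Let $\cD$ be its closure in $\prod\cB_i$.
Every closed point of $\cD_0$ is of the form $\spc f(z)$, so
\[
\psi(\cD_0)=\phi(Y)=X.
\]
This forces $\dim D=\dim\cD_0\geq2$, and also $D\neq\prod B_i$ because $\psi$ is
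surjective. So $D$ is a divisor. Each $D_{\mathbf T}$ is supported on the preimage
of $X$ in $\prod T_i$.

\emph{Step 2: the specialisation of $\theta_{ji}(D)$.} Call $T\in I_i$
\emph{dominant} if $\psi_i|_T$ is nonconstant. Pullback and pushforward along the
dominant components define maps $\psi_i^*\colon J\to A_i$ and
$\psi_{i,*}\colon A_i\to J$, whose components at the other $T\in I_i$ are zero. We
have $\psi_{i,*}\psi_i^*=d_i$ for an integer $d_i>0$. We claim that there is a
rational number $m>0$ such that
\begin{equation}\label{Eq theta}
\overline{\theta_{ji}(D)}=m\cdot\psi_j^*\,\theta_{ji}(X)\,\psi_{i,*}
\qquad\text{for all }i\neq j.
\end{equation}

First let $\mathbf T$ consist of three dominant components. Since $X$ is stably
irreducible, $D_{\mathbf T}$ is $m_{\mathbf T}$ times the pullback of $X$ for some
$m_{\mathbf T}\in\Q_{\geq0}$. By \eqref{Eq pullback},
\[
\theta_{ji}(D_{\mathbf T})=
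m_{\mathbf T}\cdot(\psi_j|_{T_j})^*\,\theta_{ji}(X)\,(\psi_i|_{T_i})_*,
\]
and the homomorphism multiplying $m_{\mathbf T}$ is nonzero by (b). So
Lemma~\ref{Lem specialise} shows that $m_{\mathbf T}$ depends only on $T_i$ and
$T_j$. As this holds for every pair $i\neq j$, all $m_{\mathbf T}$ are equal to one
number $m$. Some irreducible component of $\cD_0$ maps onto $X$. Its three
projections are dominant components $T_i$, and it meets $\prod T_i^\circ$. Thus
$m>0$, and \eqref{Eq theta} holds on the components $J_{T_i}\to J_{T_j}$ with
$T_i$ and $T_j$ dominant.

Now suppose that $T_i$ or $T_j$ is not dominant. Complete them to a triple
$\mathbf T$ by a dominant third component, and consider the slice $T_i\times T_j$
over a general point of that component. By (a), $X$ meets every fibre of a
projection $C^3\to C^2$ in a finite set. So if exactly one of $T_i,T_j$ is
dominant, the preimage of $X$ meets the slice in finitely many fibres of the
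projection to that curve. If neither is dominant, it misses the slice. In both
cases $\theta_{ji}(D_{\mathbf T})=0$. By Lemma~\ref{Lem specialise}, this proves
\eqref{Eq theta}.

\emph{Step 3: the contradiction.} Let $\Lambda\subseteq\End^\circ(J_{B_1})$ be the
$\Q$-algebra generated by the loops of $D$. By \eqref{Eq theta}, each loop of $D$
acts on $A_1$ as a nonzero rational multiple of $\psi_1^*\lambda\psi_{1,*}$, where
$\lambda$ is the corresponding loop of $X$. Hence
\[
V_\ell A_1=\psi_1^*(V_\ell J)\oplus\ker(\psi_{1,*})
\]
is a decomposition of $\Lambda$-modules. On the first summand, $\Lambda$ acts
through a homomorphism $\Lambda\to\End^\circ(J)$, which is surjective by (b). On
the second summand the loops act by zero, so $\Lambda$ acts by rational scalars.

Since $J$ is supersingular, $\End^\circ(J)\cong M_g(Q)$ for a quaternion division
algebra $Q$ over $\Q$. So $\mathfrak m=\ker(\Lambda\to\End^\circ(J))$ is a maximal
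ideal, and the simple $\Lambda/\mathfrak m$-module $Q^g$ has dimension $4g$. The
second summand does not contribute to $\mu$, so
$\mu(V_\ell A_1)=\dim V_\ell J=2g$. This contradicts Lemma~\ref{Lem rational}.
\end{proof}

\begin{Rmk}\label{Rmk finite order}
Theorem~\ref{thm main} has no analogue modulo $p^n$. Lift $C$ to a curve
$\mathcal C$ over $W_n(\bar\F_p)$, and lift local equations of $X$ to functions
$s_a$ on opens of $\mathcal C^3$. On overlaps $s_a\equiv u_{ab}s_b\pmod p$ for
units $u_{ab}$, so $s_a^{p^{n-1}}=(u_{ab}s_b)^{p^{n-1}}$. Hence the divisor
$Y=p^{n-1}X$ lifts to $W_n(\bar\F_p)$, although $Y\red=X$.
\end{Rmk}

\section{An explicit surface over \texorpdfstring{$\F_p$}{Fp}}\label{Sec explicit}

For Theorem~\ref{thm explicit} we use five maps to a curve instead of three. In
characteristic $0$, the endomorphisms they encode act on $1$-forms through
cross-ratios, and therefore commute. Call two pencils \emph{independent} if their
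product has two-dimensional image.

\begin{Lemma}\label{Lem five}
Let $M$ be as in Section~\ref{Sec pencils}, with pairwise independent pencils
$f_a\colon M\to B_a$ for $1\leq a\leq5$. Put $U_a=f_a^*H^1(B_a,\Q)$. Let $V$ be a
$\Q_\ell$-vector space with endomorphisms $\alpha,\beta$, and let
$\iota_a\colon V\to U_a\otimes\Q_\ell$ be injective linear maps such that
\[
\iota_3=\iota_1+\iota_2,\qquad\iota_4=\iota_1+\iota_2\alpha,\qquad
\iota_5=\iota_1+\iota_2\beta
\]
as maps to $H^1(M,\Q_\ell)$. Then $\alpha\beta=\beta\alpha$.
\end{Lemma}

\begin{proof}
For $a\in\{4,5\}$, let $P_a\subseteq U_1^2$ be the space of pairs $(u,u')$ for
which there is a $w\in U_2$ with $u+w\in U_a$ and $u'+w\in U_3$. Let
$N\subseteq U_1^5$ be the space of tuples $(u,u_1,u_2,u_1',u_2')$ with
\[
(u,u_1)\in P_4,\quad(u_1,u_2)\in P_5,\qquad(u,u_1')\in P_5,\quad(u_1',u_2')\in P_4,
\]
and let $\delta=u_2-u_2'\colon N\to U_1$. These spaces are obtained from the $U_a$
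by taking sums, kernels and images. So they are mixed Hodge structures, $\delta$ is
a morphism, and their formation commutes with $\Fil^1$ and with extension of
scalars.

The elements of $\Fil^1H^1(M,\C)$ are logarithmic $1$-forms, and those of
$\Fil^1U_a$ are pulled back from $B_a$. At a general point $x\in M$, the latter take
values in a line $L_a\subseteq T_x^*M$, and the five lines are distinct. Define
$P_{a,x}\subseteq L_1^2$ by the same recipe as $P_a$. If $(0,u')\in P_{a,x}$, then
$w\in L_2\cap L_a=0$, and so $u'\in L_1\cap L_3=0$. Hence $P_{a,x}$ lies in the graph
of a scalar $c_a$. For a tuple in $\Fil^1N$ we get
$u_2(x)=c_5c_4u(x)=u_2'(x)$. Thus $\delta$ vanishes on $\Fil^1N$.

The Hodge types of $N$ are among $(1,0)$, $(0,1)$, $(1,1)$, so $N_\C$ is spanned by
$\Fil^1N$ and its conjugate. Therefore $\delta=0$. For $v\in V$, the choice
$w=\iota_2\alpha v$ shows that $(\iota_1v,\iota_1\alpha v)\in P_4\otimes\Q_\ell$,
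and likewise $(\iota_1v,\iota_1\beta v)\in P_5\otimes\Q_\ell$. So $\delta=0$ gives
$\iota_1(\beta\alpha v-\alpha\beta v)=0$.
\end{proof}

\begin{Con}\label{Con}
By Deuring's theorem, there is an elliptic curve $E$ over $\F_p$ whose Frobenius
$\tau$ satisfies $\tau^2=-p$. It is supersingular, so there is a nonzero
$j\in\End(E_{\bar\F_p})$ with $j\tau=-\tau j$. The endomorphisms $\alpha=\tau+j$
and $\beta=\tau-j$ do not commute, and they are Galois conjugate. Define
\[
\lambda\colon E^2\hookrightarrow E^5,\qquad
(x,y)\mapsto(x,\ y,\ x+y,\ x+\alpha y,\ x+\beta y).
\]
Each component $\lambda_a$ is smooth, and any two of them form an isogeny
$E^2\to E^2$.

Let $E'$ be an ordinary elliptic curve over $\F_p$, and let $C$ be the
normalisation of $E\times_{\P^1}E'$, formed using the quotients by $\pm1$. Then
$q\colon C\to E$ is a geometrically connected separable double cover. As $C$
dominates two elliptic curves that are not geometrically isogenous, it has genus
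$\geq2$, and so $q$ is ramified. Put
\[
X'=(q^5)^{-1}(\lambda(E^2))\subseteq C^5_{\bar\F_p},
\]
with projections $\phi_a\colon X'\to C$.

The map $X'\to E^2$ is finite flat and generically a $(\Z/2)^5$-torsor. Along the
preimage under $\lambda_a$ of a branch point of $q$, the inertia group is the $a$-th
factor. So $X'$ is integral. Galois conjugation preserves $X'$ up to exchanging the
last two coordinates, so $X'$ descends to a projective surface over $\F_p$. We let
$X$ be a projective resolution of this surface.
\end{Con}

Let $k$ be any algebraically closed field of characteristic $p$. Put
$\Gamma=\pi_1^\ell(C_k)$, and let $\Pi_X\subseteq\Gamma^5$ be the image of
$\pi_1^\ell(X'_k)$.

\begin{Prop}\label{Prop factor}
Let $F$ be a finitely generated extension of $k(X)$, and let $M$ be as in
Section~\ref{Sec pencils}. Then $G_F\to\Pi_X$ does not factor through
$\pi_1^\ell(M)$.
\end{Prop}

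\begin{proof}
Suppose that it factors through $\rho\colon\pi_1^\ell(M)\to\Pi_X$. Each component
$\rho_a\colon\pi_1^\ell(M)\to\Gamma$ has open image, since $F$ is finitely generated
over $\phi_a^*k(C)$. Let $f_a\colon M\to B_a$ be the pencil given by
Lemma~\ref{Lem pencil} for $\rho_a$.

We claim that $f_a$ and $f_b$ are independent for $a\neq b$. Otherwise both factor
through one pencil $M\to B$. The group $H^2(\pi_1^\ell(B),\Z/\ell^n)$ is cyclic. So
for each $n$, the classes
\[
\phi_a^*v\cup\phi_b^*w\in H^2(G_F,\Z/\ell^n)\cong\Br(F)[\ell^n],\qquad
v,w\in H^1(C_k,\Z_\ell),
\]
generate a cyclic group. Now $(\phi_a,\phi_b)$ makes $F$ an extension of the function
field of $A=E'_k\times E'_k$. This surface has $b_2=6$ and Picard number $4$. So
$\Br(A)[\ell^n]\cong(\Z/\ell^n)^2$, and by the K\"unneth formula it is generated by
cup products of classes from the two factors. The group $\Br(A)$ injects into the
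Brauer group of any purely transcendental extension of $k(A)$, and $F$ is finite over
such an extension, say of degree $d$. So the kernel of $\Br(A)\to\Br(F)$ is killed by
$d$, and the image of $\Br(A)[\ell^n]$ is not cyclic for $n\gg0$. This proves the
claim.

Put $V=H^1(E_k,\Q_\ell)$ and $\iota_a=\rho_a^*q^*$. By the definition of $\lambda$,
the relations of Lemma~\ref{Lem five} for $\alpha^*$ and $\beta^*$ hold among the
characters of $\pi_1^\ell(X'_k)$. They therefore hold on $\Pi_X$, and hence on $M$.
So $\alpha^*$ and $\beta^*$ commute, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm explicit}]
Let $X$ be as in Construction~\ref{Con}. Part (2) follows from
Proposition~\ref{Prop factor} with $F=k(Y)$, because $G_F\to\Pi_X$ factors through
$\pi_1^\ell(Y)$.

For (1), suppose that $Y$ has a formal lift $\cY$. As before, we may assume that $k$
is countable, that $\cY$ is neat, and that Corollary~\ref{Cor descend} applies to
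$Y\twoheadrightarrow X'_k\subseteq C_k^5$. We get a homomorphism
$\rho\colon\pi_1^\ell(S_{\bar K})\to\Pi\subseteq\Pi_X$.

Let $F$ be the function field of a component of $Y$ that dominates $X'_k$. Since $Y$
is reduced, the completed local ring $\cO_L$ of $\cY$ at the generic point of this
component is a DVR with residue field $F$, in which a uniformiser of $R$ remains a
uniformiser. Its fraction field $L$ contains $\Mer(Z)=K(S)$. Restriction of
meromorphic functions gives a morphism of $G$-torsors from the generic fibre of
$\cY_G|_{\cO_L}$ to $S_G|_L$. So $S_G|_L$ is unramified, with reduction $Y_G|_F$.

The field $L'=L\otimes_K\bar K$ is henselian, with residue field $F$ and divisible
value group. Hence $G_{L'}\to G_F$ is surjective with pro-$p$ kernel, and
$G_{L'}\to\pi_1^\ell(S_{\bar K})$ factors through $G_F$. By the previous paragraph,
the composition
\[
G_F\to\pi_1^\ell(S_{\bar K})\xrightarrow{\ \rho\ }\Pi_X
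\]
is the natural map, up to conjugation. Since $\bar K\cong\C$, this contradicts
Proposition~\ref{Prop factor}.
\end{proof}

\begin{Rmk}
All our arguments start from the fundamental group of a curve, and we do not know the
answer to Question~\ref{Q} for simply connected surfaces. We also do not know whether
the surfaces above admit a dominant \emph{rational} map from a \emph{normal} proper
variety that lifts.
\end{Rmk}

\end{document}
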